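\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}

\title{A Short Proof for Massively Parallel\\ Minimum Weight Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghaffari, Jin, and Nilis [SPAA'20]: with near-linear memory per machine, $O(\log\log d)$ rounds of massively parallel computation suffice to find, with high probability, a $(2+\eps)$-approximate minimum weight vertex cover in a graph of average degree $d$.

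The algorithm repeats one step. It draws a uniformly random vertex $u$ and, unless $u$ is already in the cover, adds each neighbor $v$ with probability $\min\{1,w(u)/w(v)\}$. One identity bounds both the cost and the progress of this process, and the machines simulate the process exactly. The analysis rests on linearity of expectation and Markov's inequality. As a by-product, the number of rounds does not depend on $\eps$.
\end{abstract}

\section{Introduction}
In the Massively Parallel Computation (MPC) model, several basic graph problems can be solved in $O(\log\log n)$ rounds once a machine has room for about $n$ words, where $n$ is the number of vertices. The usual method is to perform many steps of a slower algorithm on a small random induced subgraph. Ghaffari, Jin, and Nilis~\cite{GJN20} made this method work for minimum weight vertex cover. Their simulation of the slower algorithm is approximate, and most of their analysis goes into controlling its error. Here we prove their theorem with a different underlying algorithm, whose simulation has no error.

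\subsection{Model Description}
We work in the near-linear memory regime of the MPC model~\cite{KSV10}, as in~\cite{GJN20}. The edges and vertex weights of an $n$-vertex graph $G=(V,E)$ are split arbitrarily among $M=\Ot(1+|E|/n)$ machines with $\Ot(n)$ words each. Thus $M=\Ot(n)$, and the total memory is $\Ot(n+|E|)$. In a round, each machine does a polynomial-time computation and then exchanges messages with any other machines. What a machine sends and receives in a round must fit in its memory. The cost of an algorithm is its number of rounds.

\subsection{State-of-the-Art}
Czumaj et al.~\cite{CLM18} introduced round compression for approximate matching. Subsequent work gave $O(\log\log n)$-round algorithms for unweighted vertex cover, with approximation ratios $O(1)$~\cite{ABB19}, $2+\eps$~\cite{GGK18}, and $2$~\cite{BHH19}. The weighted algorithm of~\cite{GJN20} extends the primal-dual approach of~\cite{GGK18}. Its proof couples an ideal process with a sampled one through random thresholds, and bounds their drift by induction and Chernoff bounds. It also uses biased estimators, residual weights, and a separate treatment of low-degree vertices. Ghaffari, Grunau, and Mitrovi\'c~\cite{GGM22} adapted that proof to $b$-matching. They measure progress in expectation and amplify by parallel repetition, as we will, but they keep the thresholds and the coupling. We know of no essentially different proof of the weighted theorem.

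\medskip
\noindent\textbf{A second route in the unweighted case.}
Veldt~\cite{Vel24} showed that the complement of the random greedy maximal independent set (MIS) is a $2$-approximate vertex cover in expectation. Ahn et al.~\cite{ACG15} showed that this MIS can be computed in $O(\log\log n)$ batches, because the graph left after $k$ random vertices have been processed has degree $\Ot(n/k)$; see also~\cite{GGK18,Kon18}. Assadi et al.~\cite[Section~2.1]{ABK24} pointed out, in the streaming setting, that the two results combine. This combination is the closest precursor of our proof.

Veldt also handles weights, by choosing the next independent vertex with probability proportional to its weight. That choice loses the sparsity bound behind the batching. For example, if half of the vertices form a very heavy perfect matching and the other half a light clique, the first $n/4$ choices are likely to leave the clique untouched.

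\subsection{Our Contributions}
We give a new proof of the main theorem of~\cite{GJN20}.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le 1$ and $c>0$. Given a graph with $n$ vertices, average degree $d$, and arbitrary positive vertex weights, a randomized MPC algorithm with $\Ot(n)$ memory per machine finds a vertex cover in $O(\log\log d)$ rounds. With probability at least $1-n^{-c}$, the weight of this cover is at most $2+\eps$ times the minimum.
\end{theorem}

Our bounds on rounds and memory hold in every execution. The parameters $\eps$ and $c$ affect only the memory, whereas the round bound in~\cite{GJN20} grows with $1/\eps$. Their algorithm also produces a fractional matching, which the theorem does not ask for and ours does not compute.

The new ingredient is to keep the choice of the next vertex \emph{uniform}, and to let the weights decide only which of its neighbors join the cover. This retains both the factor $2$ and the sparsity of the remaining graph, for all weights. The only result we import is the classical sequential $2$-approximation, which we run on one machine.

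\medskip
\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} gives the centralized process, bounds its expected cost, and describes the MPC algorithm. Section~\ref{sec:analysis} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,n\}$, $E\neq\emptyset$, and weights $w\colon V\to\mathbb{R}_{>0}$. We write $N(u)$ for the set of neighbors of $u$, $w(S)$ for $\sum_{v\in S}w(v)$, and $d=2|E|/n$. Fix a minimum weight vertex cover $C^*$, and let $\OPT=w(C^*)$. The notation $\Ot$ hides factors polylogarithmic in $n$, and $\log\log d$ is read as $1$ when $d<4$. As in~\cite{GJN20}, a word can hold a weight or a uniformly random real number.\footnote{Random reals are only a convenience. Each one is compared with at most $n$ ratios $w(u)/w(v)$, so its first $b$ bits settle all its comparisons except with probability $O(n2^{-b})$. Hence $O(\log n)$ bits suffice.}

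\begin{theorem}[Bar-Yehuda and Even~\cite{BE81}]\label{thm:seq}
A deterministic sequential polynomial-time algorithm, using linear space, finds in any vertex-weighted graph a vertex cover of at most twice the minimum weight.
\end{theorem}

We use one standard communication routine. If each machine holds a vector of length $O(n)$, then all machines can learn the sum of these vectors in two rounds, with $O(n+M)$ words each. To do so, split the coordinates into $M$ blocks of size $O(\lceil n/M\rceil)$. Machine $j$ receives block $j$ of every vector, adds these blocks, and sends the result to everyone. Special cases are broadcasting $O(n)$ words, counting edges, and forming a union of vertex sets.

\section{The Algorithm}\label{sec:algo}

\subsection{Centralized Algorithm}
Algorithm~\ref{alg:central} groups its steps into $L$ phases, according to the schedule
\[
d_0=\max\{d,4\},\qquad L=\lceil\log_2\log_2 d_0\rceil,\qquad
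d_i=\sqrt{d_{i-1}},\qquad k_i=\lceil n/d_i\rceil\qquad(1\le i\le L).
\]
Note that $d_L\le 2$, and that $1\le d_i\le n$ for $i\ge1$. An edge is \emph{uncovered} if neither endpoint belongs to the current set $C$.

\begin{algorithm}[ht]
\begin{enumerate}
\item Set $C\gets\emptyset$.
\item In phase $i=1,\dots,L$, perform the following \emph{step} $k_i$ times:
  \begin{enumerate}
  \item Draw a \emph{pivot} $u\in V$ and a number $r\in[0,1]$, uniformly and independently.
  \item If $u\notin C$, set $C\gets C\cup\{v\in N(u): r\cdot w(v)\le w(u)\}$.
  \end{enumerate}
\item Apply Theorem~\ref{thm:seq} to the uncovered edges to get a set $C'$. Return $C\cup C'$.
\end{enumerate}
\caption{Centralized vertex cover with uniform pivots}
\label{alg:central}
\end{algorithm}

Pivots are drawn from all of $V$, with replacement. The output is always a vertex cover. The following identity drives the whole analysis.

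\begin{observation}\label{obs:step}
Condition on everything that precedes some step, and let $F$ be the set of uncovered edges at that time. The probability $p_v$ that a vertex $v$ newly joins $C$ in this step satisfies
\begin{equation}\label{eq:step}
w(v)\,p_v=\frac1n\sum_{u:\,uv\in F}\min\{w(u),w(v)\}.
\end{equation}
\end{observation}
\begin{proof}
The vertex $v$ newly joins $C$ exactly when the pivot $u$ satisfies $uv\in F$ and $r\le w(u)/w(v)$. Each $u$ is the pivot with probability $1/n$, and the condition on $r$ then holds with probability $\min\{w(u),w(v)\}/w(v)$.
\end{proof}

\begin{proposition}\label{prop:cost}
The output of Algorithm~\ref{alg:central} satisfies $\E[w(C\cup C')]\le 2\,\OPT$.
\end{proposition}
\begin{proof}
An edge of $F$ contributes the same amount to~\eqref{eq:step} at both of its endpoints, and at least one of them lies in $C^*$. Hence
\[
\sum_{v\in V}w(v)\,p_v\le 2\sum_{v\in C^*}w(v)\,p_v .
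\]
That is, in every step the expected increase of $w(C)$ is at most twice that of $w(C^*\cap C)$. Summing over the steps, the final set $C$ satisfies $\E[w(C)]\le 2\E[w(C^*\cap C)]$. The remaining edges are covered by $C^*\setminus C$, so $w(C')\le 2w(C^*\setminus C)$. Adding the two bounds gives $\E[w(C\cup C')]\le 2w(C^*)$.
\end{proof}

\subsection{Overview}
Before turning to the MPC algorithm, we explain the two ideas behind it and where they come from.

\medskip
\noindent\textbf{One rule for cost and progress.}
The factor $2$ requires only that an edge impose the same expected cost on its two endpoints. This principle underlies the algorithms of Pitt~\cite{Pit85} and Veldt~\cite{Vel24}, and the accounting above is in the style of Bar-Yehuda~\cite{Bar00}. We achieve the balance with the probability $\min\{1,w(u)/w(v)\}$, which is the acceptance rule of Metropolis et al.~\cite{MRR53}. Its advantage is that it equals $1$ when $v$ is the lighter endpoint. So every uncovered edge puts its lighter endpoint into $C$ with probability $1/n$ per step, whatever the weights are. Since $C$ has at most $n$ vertices, many edges cannot stay uncovered for long. Counting an edge at its lighter endpoint parallels the orientation argument of~\cite{GJN20}.

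\medskip
\noindent\textbf{Simulating only the pivots.}
Only pivots put vertices into $C$. Therefore the edges among the pivots of a phase determine what happens to those pivots, and after that every other edge can be processed where it is stored. This is the batching used for greedy MIS in~\cite{ACG15,GGK18,Kon18}. If about $nd_{i-1}$ edges are uncovered, then $n/\sqrt{d_{i-1}}$ pivots span $O(n)$ of them in expectation, so one machine can handle a whole phase.

\subsection{MPC Simulation}
For a run of Algorithm~\ref{alg:central}, let $P_i$ be the set of pivots drawn in phase $i$. Let $F_i$ be the set of edges uncovered after phase $i$, with $F_0=E$. One machine, the \emph{leader}, will collect the edge sets
\[
H_i=\{uv\in F_{i-1}: u,v\in P_i\}\quad(1\le i\le L),\qquad H_{L+1}=F_L .
\]
Set
\[
B=12(L+1)n/\eps,\qquad R=\lceil 6c\ln n/\eps\rceil .
\]
Algorithm~\ref{alg:mpc} describes one \emph{trial}. To \emph{collect} an edge set, the machines first count its edges. If there are at most $B$, they send them to the leader. Otherwise they abandon the trial.

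\begin{algorithm}[ht]
\begin{enumerate}
\item All machines learn $w$ and $d$, and set $C\gets\emptyset$.
\item In phase $i=1,\dots,L$:
  \begin{enumerate}
  \item The leader draws the $k_i$ pairs $(u,r)$ of the phase and broadcasts $P_i$.
  \item Collect $H_i$.
  \item The leader performs the $k_i$ steps in order on the graph $(P_i,H_i)$, using a private copy of $C\cap P_i$. It broadcasts the list $A$ of those pairs $(u,r)$ for which $u$ was outside this copy at the time of the step.
  \item Each machine marks every $v$ for which it stores an edge $uv$ with $r\cdot w(v)\le w(u)$ for some $(u,r)\in A$. All machines add the union of the marked sets to $C$.
  \end{enumerate}
\item Collect $H_{L+1}$. The leader applies Theorem~\ref{thm:seq} to it to get $C'$, and records $C\cup C'$.
\end{enumerate}
\caption{One trial of the MPC simulation}
\label{alg:mpc}
\end{algorithm}

The full MPC algorithm runs $R$ independent trials in parallel and returns the lightest recorded cover. If all trials are abandoned, it returns $V$.

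\section{Analysis}\label{sec:analysis}
We treat memory, rounds, and approximation in turn. Think of all the pairs $(u,r)$ of a trial as drawn in advance. They define a complete run of Algorithm~\ref{alg:central}, even if the trial is abandoned. The sets $P_i$, $F_i$, and $H_i$ always refer to this complete run.

\subsection{Memory Constraint}
Besides its share of the input, a machine stores and communicates $O(B+M)$ words per trial in any round. Over all trials this is $O(R(B+M))=\Ot(n)$ words, so the memory constraint always holds. What needs proof is that the budget $B$ is usually enough.

\begin{lemma}\label{lem:sparse}
For $0\le i\le L$, we have $\E|F_i|\le nd_i$.
\end{lemma}
\begin{proof}
For $i=0$ this follows from $|E|=nd/2$, so let $i\ge1$. Divide~\eqref{eq:step} by $w(v)$ and sum over $v$. Each edge of $F$ contributes $1/n$ at an endpoint of minimum weight, so $\sum_v p_v\ge|F|/n$. Throughout phase $i$ we have $F\supseteq F_i$. Taking expectations, each step of the phase adds at least $\E|F_i|/n$ new vertices to $C$ on average. The $k_i$ steps add at most $n$ vertices in total, and therefore $\E|F_i|\le n^2/k_i\le nd_i$.
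\end{proof}

\begin{lemma}\label{lem:small}
For $1\le i\le L+1$, we have $\E|H_i|\le 2n$.
\end{lemma}
\begin{proof}
For $i=L+1$, use Lemma~\ref{lem:sparse} and $d_L\le2$. Let $i\le L$. By a union bound over ordered pairs of distinct steps, both endpoints of a given edge lie in $P_i$ with probability at most
\[
\frac{k_i(k_i-1)}{n^2}\le\frac{(2n/d_i)(n/d_i)}{n^2}=\frac{2}{d_{i-1}}.
\]
Since $P_i$ is independent of $F_{i-1}$, Lemma~\ref{lem:sparse} gives $\E|H_i|\le(2/d_{i-1})\E|F_{i-1}|\le 2n$.
\end{proof}

\subsection{Round Complexity}
By the routine of Section~\ref{sec:prelim}, every line of a phase takes $O(1)$ rounds, and so do Lines~1 and~3 of Algorithm~\ref{alg:mpc}. The trials run in parallel, so the total is $O(L)=O(\log\log d)$ rounds. Compressing a phase in this way does not change its outcome.

\begin{lemma}\label{lem:exact}
If $|H_i|\le B$ for all $1\le i\le L+1$, the trial records the output of Algorithm~\ref{alg:central}. Otherwise it is abandoned.
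\end{lemma}
\begin{proof}
Suppose that all machines start phase $i$ with the same set $C$ as Algorithm~\ref{alg:central}, as they do for $i=1$. Knowing $C$ and $P_i$, each machine recognizes its edges of $H_i$. So the trial is abandoned if $|H_i|>B$, and otherwise the leader receives $H_i$.

Whenever a step of this phase of Algorithm~\ref{alg:central} adds a new vertex $v\in P_i$, it does so along an uncovered edge from the pivot, and this edge belongs to $H_i$. By induction on the steps, the leader's private copy therefore equals the centralized set $C\cap P_i$ at all times. Hence $A$ lists exactly the steps that pass the test $u\notin C$ in Algorithm~\ref{alg:central}. Line~2(d) adds to $C$ the union of the sets that these steps add, so both algorithms end the phase with the same $C$.

After phase $L$, the trial is abandoned if $|H_{L+1}|>B$. Otherwise both algorithms apply Theorem~\ref{thm:seq} to the same edges.
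\end{proof}

\subsection{Approximation Ratio}
It remains to turn the bounds on expectations into a guarantee that holds with high probability.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The memory and round bounds were shown above, and by Lemma~\ref{lem:exact} the output is always a vertex cover. By the same lemma, a trial records a cover of weight at most $(2+\eps)\OPT$ unless some $|H_i|$ exceeds $B$ or the output of Algorithm~\ref{alg:central} weighs more than $(2+\eps)\OPT$. By Markov's inequality, Lemma~\ref{lem:small}, and Proposition~\ref{prop:cost}, the probability that any of these events occurs is at most
\[
(L+1)\frac{2n}{B}+\frac{2}{2+\eps}\;\le\;\frac{\eps}{6}+1-\frac{\eps}{3}\;=\;1-\frac{\eps}{6}.
\]
The $R$ trials are independent, so all of them fail with probability at most $e^{-\eps R/6}\le n^{-c}$.
\end{proof}

\end{document}
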